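\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{assump}[subsection]{Assumption}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\com}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Chern classes of inertia stacks via characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be a smooth complex Deligne-Mumford stack with projective coarse moduli space $X$. A theorem of Tseng identifies the CSM class of $X$ with the direct image of the total Chern class of the inertia stack of $\X$. We prove it by exhibiting the characteristic cycle of $X$ as the image of the zero locus of a section of a vector bundle. No global quotient presentation is needed, and no MacPherson transformation for stacks or group actions. We also prove Tseng's formula for the stringy Chern class without quoting the McKay correspondence, and determine exactly when it holds.
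\end{abstract}

\maketitle

\section{Introduction}
Suppose that a complex projective variety $X$ is the coarse moduli space of a smooth Deligne-Mumford stack $\X$. Tseng \cite{ts} expressed two Chern classes of the singular variety $X$ through tangent bundles of smooth stacks. The Chern-Schwartz-MacPherson class $c^{SM}(X)$ is the direct image of $c(T_{I\X})$, where $I\X$ is the inertia stack. The stringy Chern class $c_{str}(X)$ of \cite{alu2}, \cite{dflnu} is the direct image of $c(T_{II\X})$, where $II\X$ is the double inertia stack.

For a quotient by a finite group the first formula is a count of fixed points. Every $\X$ is \'etale locally such a quotient, and the difficulty is that an equality in a Chow group cannot be checked locally. The proof in \cite{ts} presents $I\X$ globally as a quotient by a linear algebraic group, by a theorem of Kresch \cite{k}. It then compares Joyce's constructible functions on stacks with equivariant ones, and applies Ohmoto's equivariant MacPherson transformation \cite{o}. That transformation is built from approximations of classifying spaces and the Verdier-Riemann-Roch formula, and its naturality is needed for the non-representable map $\X\to X$. See \cite{o2}, \cite{ji} for later accounts of such transformations.

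Our proof (Theorem \ref{csm}) uses none of this, because an equality of {\em cycles} can be checked locally. Embed $X$ in $\PP^N$ and consider the covectors of $\PP^N$ which pull back to zero on $I\X$. This locus has the expected dimension, and up to the sign $(-1)^{\dim}$ on each component of $I\X$ it pushes forward to the characteristic cycle of $\bone_X$. Its class is a top Chern class, and one division of polynomials finishes the proof. The facts about characteristic cycles that we quote are classical and concern varieties only. The local nature of Lagrangian cycles was used for orbifolds by Behrend \cite{be} and by Maulik and Treumann \cite{mt}, who work in the cotangent bundle of the orbifold and study Euler characteristics.

In \cite{ts} the second formula is deduced from the first and from the motivic McKay correspondence of \cite{dflnu}. In Section 4 we replace the latter by two short computations with torus fixed points. The plan of that section, which is to make the stabilizers abelian and then compute torically, is Batyrev's \cite{b}. We carry it out directly for constructible functions, so that ages and Hodge numbers do not appear. The second formula needs the hypothesis that $\X\to X$ is an isomorphism in codimension one, which is not written in \cite{ts}, Theorem 4.1. We show that this hypothesis is both sufficient and necessary (Theorem \ref{stringy} and Remark \ref{sharp}).

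\section{Preliminaries}
The ground field is $\com$. Cycles, Chow groups and constructible functions have rational coefficients.

\begin{assump}\label{assumption}
$\X$ is a smooth separated Deligne-Mumford stack of finite type, and its coarse moduli space $\pi:\X\to X$ is a projective variety.
\end{assump}

Write $G_x$ for the stabilizer of the point of $\X$ over $x\in X$. By \cite{av}, Lemma 2.2.3, $X$ is covered by \'etale maps $X'\to X$ such that $\X\times_XX'=[U/G]$ and $X'=U/G$, with $G$ finite. We call these {\em charts}. We may take $U$ smooth, affine and connected.

From intersection theory on stacks \cite{vis} we use Chern classes and proper pushforward, with their usual properties. Pushforward is defined on cycles and commutes with \'etale base change, and the map $V\to[V/G]$ has degree $|G|$. For a smooth stack $\Y$ we abbreviate $c(T_\Y)\cap[\Y]$ to $c(T_\Y)$.

All constructible functions below are functions on schemes. They are pushed forward by integrating over fibres with respect to the Euler characteristic. We write $c_*$ for MacPherson's transformation \cite{mac}, so that $c^{SM}(X)=c_*(\bone_X)$.

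Let $M$ be a smooth variety of dimension $N$. The {\em characteristic cycle} $\CC(\phi)$ of a constructible function on $M$ is the conic $N$-cycle on $T^*M$ defined by linearity from $\CC(\Eu_W)=(-1)^{\dim W}[T^*_WM]$. Here $\Eu_W$ is the local Euler obstruction of a subvariety $W$, and $T^*_WM$ is its conormal variety. Let $\Ch(\phi)$ be the induced $(N-1)$-cycle on the bundle of lines $\tau:\PP(T^*M)\to M$, and put $\zeta=c_1(\cO(1))$. We use three standard facts.

\begin{enumerate}
\item[(a)] $\CC$ commutes with \'etale pullback, since Euler obstructions and conormal varieties do.

\item[(b)] If $\phi$ is supported on a closed subvariety $X\subsetneq M$, then in $A_*(X)$
\begin{equation}\label{conormal}
c_*(\phi)=(-1)^{N-1}c(T_M|_X)\cap\tau_*\big((1+\zeta)^{-1}\cap\Ch(\phi)\big).
\end{equation}
This is the conormal form of the definition of $c_*$, see \cite{sab}, \cite{ken}. The signs are those of \cite{pp}, formula (12).

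\item[(c)] Let $g:V\to M$ be a proper map of smooth varieties, and let
$$T^*V\xleftarrow{\ dg\ }g^*T^*M\xrightarrow{\ \tilde g\ }T^*M$$
be the natural maps. Then $\CC(g_*\phi)=\tilde g_*(dg)^!\CC(\phi)$ as cycles, where $(dg)^!$ is the refined Gysin map. See \cite{ks}, Proposition 9.4.2, and \cite{ms}, Section 3, for the complex algebraic formulation.
\end{enumerate}

Only the following case of (c) is needed.

\begin{lemma}\label{finite}
Let $g:V\to M$ be finite, with $V$ smooth of pure dimension $n<N$. Let $Z_g\subset\PP(g^*T^*M)$ be the zero scheme of the composite $\cO(-1)\to g^*T^*M\to T^*V$. Then $Z_g$ has pure codimension $n$, and the pushforward of the cycle $[Z_g]$ to $\PP(T^*M)$ is $(-1)^n\Ch(g_*\bone_V)$.
\end{lemma}

\begin{proof}
Let $K\subset g^*T^*M$ be the inverse image under $dg$ of the zero section $0_V$. Since $g$ is finite, generic smoothness gives a finite partition of $V$ into smooth locally closed subvarieties $S$ such that $g|_S$ has injective differential. Along $S$ the rank of $dg$ is at least $\dim S$, so
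$$\dim K|_S\le\dim S+(N-\dim S)=N.$$
But $K$ is locally defined by $n$ equations in a smooth scheme of dimension $n+N$. Hence it is a local complete intersection of pure codimension $n$, and $(dg)^![0_V]=[K]$. As $\CC(\bone_V)=(-1)^n[0_V]$, fact (c) gives $\CC(g_*\bone_V)=(-1)^n\tilde g_*[K]$. Now projectivize.
\end{proof}

\section{Chern classes}
Let $X$ be a projective variety, $\Y$ a smooth Deligne-Mumford stack and $f:\Y\to X$ a morphism. Suppose that $X$ is covered by \'etale maps $X'\to X$ for which
\begin{equation}\label{local}
\Y\times_XX'=[V/G],\quad\text{with $G$ a finite group and $g:V\to X'$ finite.}
\end{equation}
In particular $f$ is proper. Put $\mu_f(x)=\sum_{f(y)=x}1/|\Aut(y)|$. By the orbit-stabilizer formula,
\begin{equation}\label{mass}
\mu_f|_{X'}=\frac1{|G|}\,g_*\bone_V,
\end{equation}
so $\mu_f$ is constructible.

\begin{proposition}\label{key}
In this situation $f_*c(T_\Y)=c_*(\mu_f)$.
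\end{proposition}

\begin{proof}
Both sides are additive over the connected components of $\Y$, so let $\Y$ have pure dimension $n$. Embed $X$ in $M=\PP^N$ with $N>\dim X\ge n$. Put $\cP=\PP(f^*T^*M)$, with projections $\sigma:\cP\to\Y$ and $\tilde f:\cP\to\PP(T^*M|_X)$. Let $\Z\subset\cP$ be the zero locus of the composite
$$\cO(-1)\to\sigma^*f^*T^*M\to\sigma^*T^*\Y.$$
We claim that $\Z$ has pure codimension $n$ and that, as cycles,
\begin{equation}\label{cycles}
\Ch(\mu_f)=(-1)^n\tilde f_*[\Z].
\end{equation}
Both assertions can be checked over the schemes $X'$ of (\ref{local}). After refining the cover we have $X'=X\times_MM'$ with $M'\to M$ \'etale (lift local equations of $X'$ over $X$; see \cite{ega}, 18.1.1). View $g$ as a finite map $V\to M'$. Then $\Z\times_XX'$ is the quotient stack of $Z_g$ by $G$, so over $X'$ the cycle $\tilde f_*[\Z]$ is $1/|G|$ times the pushforward of $[Z_g]$. The claim follows from Lemma \ref{finite}, (\ref{mass}) and (a).

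Thus $\Z$ is the zero locus of a regular section of $\sigma^*T^*\Y\otimes\cO(1)$, and its class is the top Chern class of this bundle:
$$[\Z]=R(\zeta)\cap[\cP],\qquad R(t)=\sum_{i=0}^n(-1)^ic_i(T_\Y)\,t^{n-i}.$$
Dividing $R(t)$ by $1+t$ leaves the remainder $R(-1)=(-1)^nc(T_\Y)$, so
$$\frac{R(\zeta)}{1+\zeta}=\frac{(-1)^nc(T_\Y)}{1+\zeta}+Q(\zeta),$$
where $Q$ is a polynomial of degree less than $n$ with coefficients pulled back from $\Y$. The fibres of $\sigma$ have dimension $N-1\ge n$, so $\sigma_*(Q(\zeta)\cap[\cP])=0$. By the definition of Segre classes,
$$\sigma_*\big((1+\zeta)^{-1}\cap[\cP]\big)=(-1)^{N-1}c(f^*T_M)^{-1}\cap[\Y].$$
Substituting (\ref{cycles}) in (\ref{conormal}) and using the projection formula, we obtain
\[
c_*(\mu_f)=(-1)^{N-1+n}f_*\Big(c(f^*T_M)\cap\sigma_*\Big(\frac{R(\zeta)}{1+\zeta}\cap[\cP]\Big)\Big)=f_*c(T_\Y).\qedhere
\]
\end{proof}

Let $I^k\X$ be the stack of objects of $\X$ equipped with $k$ commuting automorphisms, and let $f_k:I^k\X\to X$ be the natural map. Thus $I^1\X=I\X$ and $I^2\X=II\X$. If $p$ and $q$ denote the projections of these two stacks to $\X$, then $f_1=\pi p$ and $f_2=\pi q$. Put
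$$\mu_k(x)=\frac{|\Hom(\mathbb{Z}^k,G_x)|}{|G_x|}.$$
These are Ohmoto's canonical constructible functions \cite{o}, \cite{o2}.

\begin{theorem}\label{csm}
Under Assumption \ref{assumption}, $f_{k*}c(T_{I^k\X})=c_*(\mu_k)$ in $A_*(X)$ for every $k\ge0$. In particular,
$$\pi_*p_*c(T_{I\X})=c^{SM}(X).$$
\end{theorem}

\begin{proof}
Over a chart $\rho:U\to X'=U/G$ the stack $I^k\X$ is $[V/G]$, where $V=\coprod U^{g_1,\dots,g_k}$ is the disjoint union of the fixed loci of all commuting $k$-tuples in $G$. These loci are smooth and finite over $X'$, so Proposition \ref{key} applies. A point of $X'$ over $x\in X$ has $|G|/|G_x|$ preimages in $U$, and each is fixed by $|\Hom(\mathbb{Z}^k,G_x)|$ commuting tuples. Hence
\begin{equation}\label{count}
\frac1{|G|}\sum_{g_1,\dots,g_k\text{ commuting}}\rho_*\bone_{U^{g_1,\dots,g_k}}=\mu_k|_{X'}.
\end{equation}
By (\ref{mass}) this says $\mu_{f_k}=\mu_k$. Finally, $\mu_1=\bone_X$.
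\end{proof}

\section{Stringy Chern classes}
We first recall the definition, from \cite{dflnu}, Sections 3 and 4. Let $D=\sum(1-b_j)D_j$ be a $\mathbb{Q}$-divisor with simple normal crossings on a smooth variety $Y$, with all $b_j>0$. Put
$$w_D(y)=\prod_{j:\,y\in D_j}\frac1{b_j}.$$
Let $(X,\Delta)$ be a Kawamata log terminal (klt) pair, with $\Delta$ not necessarily effective. Choose a log resolution $r:Y\to X$, write $K_Y+D=r^*(K_X+\Delta)$, and set $\Phi_{X,\Delta}=r_*w_D$. This function does not depend on $r$. Consequently it commutes with \'etale pullback, and with pushforward along crepant proper birational maps of pairs. By definition $\Phi_X=\Phi_{X,0}$ and $c_{str}(X)=c_*(\Phi_X)$.

The next two lemmas rest on the fact that a torus orbit of positive dimension has Euler characteristic zero.

\begin{lemma}\label{toric}
Let $A\subset(\com^*)^n$ be a finite subgroup, and let $D=\sum(1-b_i)\{z_i=0\}$ on $\com^n$, with $b_i\in\mathbb{Q}_{>0}$. Let $\bar D$ be the divisor on $\com^n/A$ such that $K_{\com^n/A}+\bar D$ pulls back to $K_{\com^n}+D$. Then $\Phi_{\com^n/A,\bar D}(0)=|A|\,w_D(0)$.
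\end{lemma}

\begin{proof}
The variety $\com^n/A$ is toric, given by the cone $\mathbb{R}^n_{\ge0}$ and a lattice $L$ containing $\mathbb{Z}^n$ with index $|A|$. Resolve it by a regular subdivision, and put $\ell(t)=\sum b_it_i$. Represent canonical divisors by the form $\bigwedge dz_i/z_i$. Then $K_{\com^n}+D=-\sum b_i\operatorname{div}(z_i)$, so the divisor of the resolution with primitive vector $v\in L$ has $b=\ell(v)$.

Only torus fixed points contribute to $\Phi_{\com^n/A,\bar D}(0)$. They all lie over $0$, and they correspond to the maximal cones $\gamma$. The primitive generators $v_1,\dots,v_n$ of $\gamma$ form a basis of $L$, so the contribution of $\gamma$ is
$$\prod_j\frac1{\ell(v_j)}=|A|\int_\gamma e^{-\ell(t)}\,dt.$$
The sum over $\gamma$ is $|A|\int_{\mathbb{R}^n_{\ge0}}e^{-\ell(t)}\,dt=|A|/\prod b_i$.
\end{proof}

\begin{lemma}\label{blowup}
Let a finite abelian group $A$ act on a smooth variety $Y$. Let $E$ be a simple normal crossing divisor which is a sum of smooth $A$-invariant divisors, and let $D$ be a $\mathbb{Q}$-divisor supported on $E$ with coefficients less than $1$. Let $h:Y'\to Y$ be the blow-up of a smooth $A$-invariant centre $C$ having normal crossings with $E$, and write $K_{Y'}+D'=h^*(K_Y+D)$. Then
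$$h_*(w_{D'}\bone_{(Y')^A})=w_D\bone_{Y^A}.$$
\end{lemma}

\begin{proof}
The equality is clear except at points $y\in C\cap Y^A$. The branches of $E$ which contain $C$ near $y$ give linearly independent $A$-eigenvectors in the conormal space of $C$ at $y$. Extend these to a basis $z_1,\dots,z_c$ of eigenvectors. Let $1-b_i$ be the coefficient in $D$ of the branch corresponding to $z_i$, and put $b_i=1$ for the added vectors. The exceptional divisor over $y$ has coefficient $1-b$ in $D'$, where $b=b_1+\dots+b_c$.

On $h^{-1}(y)=\PP^{c-1}$ the strict transforms of these branches cut out coordinate hyperplanes. The strict transforms of the other branches through $y$ contain the whole fibre. So on this fibre both $w_{D'}$ and the fixed locus of $A$ are invariant under the diagonal torus, and only the $c$ coordinate points contribute. They are fixed by $A$, and the $i$-th contributes $w_D(y)\,b_i/b$. The sum is $w_D(y)$.
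\end{proof}

Suppose that $\pi$ is birational, meaning that $G_x$ is trivial for general $x$. For a prime divisor $\Gamma\subset X$ let $m_\Gamma$ be the order of $G_x$ at a general point of $\Gamma$, and put $\Delta=\sum(1-1/m_\Gamma)\Gamma$. The ramification formula gives $K_\X=\pi^*(K_X+\Delta)$, and $(X,\Delta)$ is klt by \cite{km}, Proposition 5.20. Let $IX$ be the coarse moduli space of $I\X$, with its projection $\bar p:IX\to X$.

\begin{theorem}\label{stringy}
Under Assumption \ref{assumption}, if $\pi$ is birational then
\begin{enumerate}
\item $\Phi_{X,\Delta}=\bar p_*\bone_{IX}$;
\item $c_*(\Phi_{X,\Delta})=\pi_*q_*c(T_{II\X})$.
\end{enumerate}
In particular, if $\pi$ is an isomorphism in codimension one, then $\Phi_X=\bar p_*\bone_{IX}$ and $c_{str}(X)=\pi_*q_*c(T_{II\X})$.
\end{theorem}

\begin{proof}
The fibre $\bar p^{-1}(x)$ is the set of conjugacy classes of $G_x$, which has $\mu_2(x)$ elements by Burnside's lemma. By Theorem \ref{csm}, both parts therefore reduce to $\Phi_{X,\Delta}=\mu_2$. We check this on a chart $\rho:U\to X'=U/G$, where $G$ now acts faithfully.

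Apply equivariant principalization (\cite{w}, Theorem 1.0.1) to the ideal of the locus where $G$ does not act freely. It gives a composite $h:Y\to U$ of blow-ups along smooth $G$-invariant centres, each having normal crossings with the earlier exceptional divisors, such that the preimage of this locus lies in the total exceptional divisor $E$. A centre of codimension one counts as its own exceptional divisor. Thus $E=\sum E_j$ has simple normal crossings, where $E_j$, the strict transform of the $j$-th exceptional divisor, is smooth and $G$-invariant. Write $K_Y+D=h^*K_U$. Repeated use of Lemma \ref{blowup} gives
\begin{equation}\label{fixed}
h_*(w_D\bone_{Y^A})=\bone_{U^A}\quad\text{for every abelian subgroup }A\subset G.
\end{equation}

Every stabilizer $G_y$, $y\in Y$, is abelian; the argument is that of Reichstein and Youssin \cite{ry}. The group $G_y$ acts by a character on the normal line of each $E_j$ through $y$. Suppose that $g\in G_y$ acts trivially on all these lines. By complete reducibility, $T_y(Y^g)=(T_yY)^g$ lies in none of the $T_yE_j$. Hence the smooth scheme $Y^g$ is not contained in $E$. Since $G$ acts freely outside $E$, we get $g=1$. So $G_y$ embeds in a torus.

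Let $\nu:Y\to Y/G$ and $\bar h:Y/G\to X'$ be the natural maps. Write $K_{Y/G}+\bar D=\bar h^*(K_{X'}+\Delta)$; this divisor pulls back to $K_Y+D$. At $y\in Y$ choose local coordinates $z_1,\dots,z_n$ which are $G_y$-eigenfunctions and include equations of the $E_j$ through $y$. They identify $(Y/G,\bar D)$, \'etale locally at $\nu(y)$, with a pair as in Lemma \ref{toric} for $A=G_y$. Therefore
$$\Phi_{Y/G,\bar D}(\nu(y))=|G_y|\,w_D(y).$$
The orbit of $y$ has $|G|/|G_y|$ points. As $G_y$ is abelian, each of them is fixed by exactly $|G_y|^2$ commuting pairs. So the last equality can be written
$$\Phi_{Y/G,\bar D}=\frac1{|G|}\sum_{g_1g_2=g_2g_1}\nu_*(w_D\bone_{Y^{g_1,g_2}}).$$
Push this forward by $\bar h$. Using $\bar h\nu=\rho h$, then (\ref{fixed}) and (\ref{count}), we find
\[
\Phi_{X,\Delta}|_{X'}=\frac1{|G|}\sum_{g_1g_2=g_2g_1}\rho_*\bone_{U^{g_1,g_2}}=\mu_2|_{X'}.\qedhere
\]
\end{proof}

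\begin{remark}\label{sharp}
If $\pi$ is not an isomorphism in codimension one, then both formulas in the last sentence of Theorem \ref{stringy} fail. Indeed, $X$ is normal and $\Phi_X=1$ on its smooth locus, while $\mu_2(x)>1$ whenever $G_x\ne1$. So the support of $\mu_2-\Phi_X$ has codimension at most one, and the function is generically positive on the components of largest dimension. The top-dimensional term of
$$c_*(\mu_2-\Phi_X)=\pi_*q_*c(T_{II\X})-c_{str}(X)$$
is then the class of a nonzero effective cycle, which is nonzero since $X$ is projective. For example, for $\X=[\PP^1/\{\pm1\}]$ the two classes have degrees $4$ and $2$. The consequences for orbifold Hodge numbers in \cite{ts} are stated for birational $\pi$ with $K_\X=\pi^*K_X$, so they are unaffected.
\end{remark}

\end{document}
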